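\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,8.4in}, top=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Short proofs for hops and shortcuts in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}

Given a directed path $v_1v_2\cdots v_k$ in a tournament, an edge $v_iv_j$ is a {\em shortcut} if $j\ge i+2$ and a {\em hop} if $j=i+2$.
Yuster proved three theorems on paths with many such edges. We give short, self-contained proofs of all three, each in a stronger form.
One induction with two cases finds the square of a path on $\lceil 2n/3\rceil$ vertices in any $n$-vertex tournament, which is the sharp bound of Dragani\'c et al.
Inserting the other vertices greedily yields a Hamiltonian path with at least $\lceil 2n/3\rceil-2$ hops, and this is sharp as well.

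For spanning shortcut trees, we show that the number of shortcuts that can be guaranteed exceeds $\frac12\binom n2$ by at least $\frac14 n\log n-O(n)$ and, for large $n$, by at most $n\log^{3/2}n$.
The lower bound needs no computer verification. The upper bound, previously $4n\log^2 n$, comes from estimating a single expectation.

\end{abstract}

\section{Introduction}

A {\em tournament} is a finite directed graph without loops in which any two vertices are joined by exactly one edge.
By a theorem of R\'edei \cite{redei}, it contains a directed path through all of its vertices.
Yuster \cite{yuster} studied how many further edges can be made to point in the direction of such a path, and obtained three theorems.
The purpose of this paper is to give simpler proofs of all of them.

Let $v_1v_2\cdots v_k$ be a directed path. An edge $v_iv_j$ is a {\em shortcut} of the path if $j\ge i+2$, and a {\em hop} if $j=i+2$.
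The path is {\em hop complete} if $v_iv_{i+2}$ is an edge for every $1\le i\le k-2$.
We write $h(n)$ for the largest number of hops that can be guaranteed in some Hamiltonian path of every $n$-vertex tournament, and $c(n)$ for the largest order that can be guaranteed for a hop-complete path.

We begin with $h(n)$. It is shown in \cite{yuster} that $(4n-10)/7\le h(n)\le\lceil(2n-6)/3\rceil$ for $n\ge4$, by an induction that rests on a case analysis of tournaments with up to ten vertices. In fact, the upper bound is the true value.

\begin{theorem}\label{t:1}
If $n\ge2$, then $h(n)=\lceil(2n-6)/3\rceil$.
\end{theorem}

As for hop-complete paths, Yuster proved that $c(n)\ge n^{0.295}$. Gir\~ao \cite{girao} raised this to $n^{1-o(1)}$ using the regularity method. The exact value was then found by Dragani\'c, Dross, Fox, Gir\~ao, Havet, Kor\'andi, Lochet, Munh\'a Correia, Scott and Sudakov \cite{draganic}.

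\begin{theorem}[Dragani\'c et al.]\label{t:2}
If $n\ge1$, then $c(n)=\lceil 2n/3\rceil$. In particular, $c(n)\ge n^{0.295}$.
\end{theorem}

The proof in \cite{draganic} is the closest one to ours. It uses median orders (see Havet and Thomass\'e \cite{HT}) and the fact that a directed triangle on three consecutive vertices of such an order can be rotated. We borrow both ideas.
That proof goes on to define bad indices, eliminates them by a second extremal choice among the median orders, and then extracts a subsequence whose size and edges are checked separately.
We replace these three steps by one short induction.
Theorem \ref{t:1} is not stated in \cite{draganic}, although it can be read off the order constructed there.
Here it follows from the observation that the usual way of inserting a vertex into a path never decreases the number of hops.

The third problem concerns Hamiltonian paths that are built recursively.
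A {\em spanning shortcut tree} of a tournament is a binary tree on its vertex set in which each vertex receives an edge from every vertex of its left subtree and sends an edge to every vertex of its right subtree.
The {\em in-order} of the tree lists, recursively, the left subtree, the root, and the right subtree.
Of two consecutive vertices in this list, one is an ancestor of the other, so the list is a Hamiltonian path. Its shortcuts are called the shortcuts of the tree.
We write $t(n)$ for the largest number of shortcuts that can be guaranteed in some spanning shortcut tree of every $n$-vertex tournament. Yuster \cite{yuster} proved that
\begin{equation}\label{e:old}
\frac{n\ln n}{5}-3122\;\le\; t(n)-\frac12\binom n2\;\le\; 4n\log^2n\;,
\end{equation}
where the lower bound holds for all $n$ and is achieved by an $O(n^2)$ time algorithm, and the upper bound holds for large $n$. We are not aware of later work on $t(n)$. The following theorem implies all of these statements.

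\begin{theorem}\label{t:3}
Given a tournament on $n\ge1$ vertices, one can construct in $O(n^2)$ time a spanning shortcut tree whose number of shortcuts is at least
$$
\frac12\binom n2+\frac{n\log n}{4}-\frac{13n}{8}\;\ge\;\frac12\binom n2+\frac{n\ln n}{5}-1600\;.
$$
In the other direction, $t(n)\le\frac12\binom n2+n\log^{3/2}n$ whenever $n$ is large enough.
\end{theorem}

For the lower bound we keep Yuster's algorithm and his averaging argument for the root.
His analysis leads to a recurrence whose solution is checked by computer for $n\le62540$. We note instead that the gain over one half is at least a quarter of the sum of the depths of the vertices.
For the upper bound we use a random tournament, as he does. His argument combines a bound on transitive sub-tournaments, Chernoff's inequality, a union bound over common neighborhoods, and a count over the levels of the tree.
We use a single recursion for an exponential moment. The device of exponentiating and bounding a maximum by a sum is standard, and appears for example in the analysis of the height of random binary search trees \cite[Section 12.4]{CLRS}.

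Sections 2 and 3 prove Theorems \ref{t:1} and \ref{t:2}, and Section 4, which is independent of them, proves Theorem \ref{t:3}. None of the results cited above is assumed.
We write $u\to v$ if $uv$ is an edge. The in-neighborhood and out-neighborhood of $v$ are $N^-(v)$ and $N^+(v)$, their sizes are $d^-(v)$ and $d^+(v)$, and the sub-tournaments they induce in $G$ are $G_v^-$ and $G_v^+$.
Given an order of the vertices, an edge $uv$ is {\em forward} if $u$ precedes $v$.
The base of $\log$ is $2$ and the base of $\ln$ is $e$.

\section{Hops}

We start by recalling the construction from \cite{yuster}. Let $n\ge2$, and arrange $n$ vertices in a sequence of blocks, of which $\lfloor n/3\rfloor$ are directed triangles and the rest are single vertices. Direct all other edges from earlier blocks to later ones.
A Hamiltonian path cannot return to a block it has left, so it visits the vertices of each triangle consecutively and misses a hop there.
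It therefore has at most $n-2-\lfloor n/3\rfloor=\lceil 2n/3\rceil-2$ hops.

\begin{lemma}\label{l:insert}
If a tournament has a directed path with $s$ hops, then it has a Hamiltonian path with at least $s$ hops.
\end{lemma}
\begin{proof}
It suffices to add a vertex $x$ to a path $v_1\cdots v_k$ without decreasing the number of hops.
Place $x$ just before its first out-neighbor on the path, or at the end if it has none.
If $x$ becomes an endpoint, then no hop is lost. Otherwise $x$ lies between some $v_i$ and $v_{i+1}$, and only $v_{i-1}v_{i+1}$ and $v_iv_{i+2}$ can cease to be hops.
The first, if present, is made up for by the new hop $v_{i-1}x$, and the second by the new hop $v_iv_{i+1}$.
\end{proof}

A hop-complete path on $k\ge2$ vertices has $k-2$ hops. Lemma \ref{l:insert} and the construction thus give, for $n\ge2$,
\begin{equation}\label{e:chain}
c(n)\;\le\; h(n)+2\;\le\;\lceil 2n/3\rceil\;.
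\end{equation}

\section{Hop-complete paths}

In this section we show that $c(n)\ge2n/3$, so that equality holds throughout (\ref{e:chain}).
A {\em median order} of a tournament is an order $v_1,\ldots,v_n$ of its vertices with as many forward edges as possible. We use two standard properties.
\begin{itemize}
\item[(M1)] Replacing an interval of a median order by any median order of the sub-tournament it induces gives a median order. Indeed, only the edges inside the interval are affected.
\item[(M2)] If $i<j$, then at least half of $v_i,\ldots,v_{j-1}$ are in-neighbors of $v_j$, since otherwise moving $v_j$ just before $v_i$ would increase the number of forward edges. In particular, $v_{j-1}\to v_j$.
\end{itemize}

\begin{lemma}\label{l:square}
Every tournament $G$ on $n\ge1$ vertices has a hop-complete path of order at least $2n/3$ that agrees with some median order of $G$ in its first $\min\{n,2\}$ positions.
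\end{lemma}
\begin{proof}
For $n\le3$, take the first $\min\{n,2\}$ vertices of a median order. For $n\ge4$ we use induction. Let $u$ be the first vertex of a median order of $G$.
Take a path as in the lemma for $G-u$, and let $v,w$ be its first two vertices.
By (M1), $G$ has a median order that begins with $u,v,w$, and so $u\to v\to w$.
If $u\to w$, then putting $u$ in front of the path completes the proof.

Otherwise $uvw$ is a directed triangle. Take instead a path $P$ as in the lemma for $G-\{u,v,w\}$, and let $x,y$ be its first two vertices (if $n=4$, disregard $y$ in what follows).
By (M1), $G$ has a median order
$$
u,\,v,\,w,\,x,\,y,\,\ldots
$$
and it remains a median order when $u,v,w$ are shifted cyclically.
Each of $u,v,w$ can thus be placed just before $x$, so all three are in-neighbors of $x$.
By (M2), at least two of $u,v,w,x$ are in-neighbors of $y$. After renaming $u,v,w$ cyclically, we may therefore assume that $v\to y$.
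Now the path $uvP$ is hop complete, agrees with a median order in its first two positions, and has order at least $2+2(n-3)/3=2n/3$.
\end{proof}

\noindent
As $c(1)=1$, Theorems \ref{t:1} and \ref{t:2} follow from Lemma \ref{l:square} and (\ref{e:chain}). \qed

\section{Shortcut trees}

We now turn to Theorem \ref{t:3}. Let $B$ be a spanning shortcut tree of a tournament $G$ on $r\ge1$ vertices.
Define the {\em surplus} $\sigma(B)$ by requiring that the in-order of $B$ has $\frac12\binom r2+\sigma(B)$ forward edges, and give the empty tree surplus $0$.
The number of shortcuts of $B$ is then
\begin{equation}\label{e:count}
\frac12\binom r2+\sigma(B)-(r-1)\;.
\end{equation}
For a vertex $v$ of $G$, let $m(v)$ be the number of edges directed from $N^-(v)$ to $N^+(v)$, and put $X(v)=m(v)-\frac12d^-(v)d^+(v)$.
Choosing $B$ amounts to choosing a root $v$ and spanning shortcut trees $B^-$ of $G_v^-$ and $B^+$ of $G_v^+$.
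All $r-1$ edges at $v$ are forward, as are exactly $m(v)$ of the edges between the two subtrees. Hence
\begin{equation}\label{e:rec}
\sigma(B)=\frac{r-1}{2}+X(v)+\sigma(B^-)+\sigma(B^+)\;.
\end{equation}
Both bounds come from this identity. For the lower bound, call $B$ {\em greedy} if its root maximizes $m(v)$ and, recursively, $B^-$ and $B^+$ are greedy in $G_v^-$ and $G_v^+$ (or empty).

\begin{lemma}\label{l:greedy}
A greedy tree $B$ of an $n$-vertex tournament has $\sigma(B)\ge\max\{0,\frac14n\log n-\frac58n\}$, and such a tree can be constructed in $O(n^2)$ time.
\end{lemma}
\begin{proof}
Consider a step of the recursion, acting on a tournament with $r$ vertices. Counting its transitive triples by their middle vertex and by their source, and using convexity, we get
$$
\sum_v m(v)=\sum_v\binom{d^+(v)}{2}\ge r\cdot\frac{(r-1)(r-3)}{8}\;.
$$
So the chosen root has $m(v)\ge(r-1)(r-3)/8$. As $d^-(v)d^+(v)\le(r-1)^2/4$, it has $X(v)\ge-(r-1)/4$.
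By (\ref{e:rec}), $v$ adds at least $(r-1)/4$ to the surplus, that is, a quarter for each of its descendants.
It follows that $4\sigma(B)$ is at least the sum of the depths of the vertices of $B$, where the root has depth $0$. In particular, $\sigma(B)\ge0$.
A binary tree has fewer than $2^{d+1}$ vertices of depth at most $d$, so its $i$th smallest depth exceeds $(\log i)-1$. Using $n!\ge(n/e)^n$ we obtain
$$
4\sigma(B)\ge\log(n!)-n\ge n\log n-\frac{5n}{2}\;.
$$

Since $m(v)=\sum_{u\in N^-(v)}d^+(u)-\binom{d^-(v)+1}{2}$, a step on $r$ vertices takes $O(r^2)$ time.
If $r\ge2$, then the number of its edges that are passed to neither recursive call is at least $m(v)+r-1\ge(r-1)(r+5)/8\ge r^2/8$.
Charge the time of the step to these edges. Each edge is charged $O(1)$, and only once. There are at most $n$ steps with $r=1$, so the total time is $O(n^2)$.
\end{proof}

For the upper bound, let $w(G)$ be the largest surplus of a spanning shortcut tree of $G$ divided by the number of vertices of $G$, and let $w(G)=0$ if $G$ is empty. By Lemma \ref{l:greedy}, $w(G)\ge0$.

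\begin{lemma}\label{l:random}
If $n$ is large enough, then some $n$-vertex tournament $G$ has $w(G)\le\log^{3/2}n$.
\end{lemma}
\begin{proof}
Put $\lambda=2\sqrt{\log n}$ and $K=2e^{\lambda/2+\lambda^2/32}$. Then $K=n^{1/(8\ln2)+o(1)}\le n$.
Let $z(r)={\mathbb E}\,e^{\lambda w(G)}$, where $G$ is a tournament on $r$ vertices whose edges are directed independently and uniformly at random. Thus $z(0)=1$, and it suffices to prove that $z(n)\le e^{2\log^2n}$.

Let $r\ge1$. If $v$ is the root of a tree of largest surplus, then dividing (\ref{e:rec}) by $r$ gives $w(G)\le\frac12+X(v)/r+\max\{w(G_v^-),w(G_v^+)\}$. Consequently,
$$
e^{\lambda w(G)}\le e^{\lambda/2}\sum_{v\in V(G)}e^{\lambda X(v)/r}\left(e^{\lambda w(G_v^-)}+e^{\lambda w(G_v^+)}\right).
$$
Fix any vertex $v$, condition on the edges at $v$, and write $a=d^-(v)$ and $b=d^+(v)$.
Now $X(v)$, $G_v^-$ and $G_v^+$ depend on disjoint sets of unexposed edges, so they are independent and the two tournaments are uniformly random.
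Moreover, $X(v)$ is a sum of $ab\le r^2/4$ independent variables, each uniform on $\{-\frac12,\frac12\}$.
As $\cosh x\le e^{x^2/2}$, the conditional expectation of $e^{\lambda X(v)/r}$ is $(\cosh\frac{\lambda}{2r})^{ab}\le e^{\lambda^2/32}$.
Without the conditioning, both $a$ and $b$ have distribution $\mathrm{Bin}(r-1,\frac12)$. Therefore
\begin{equation}\label{e:z}
z(r)\le Kr\,{\mathbb E}\,z(a)\;,\qquad a\sim\mathrm{Bin}(r-1,\tfrac12)\;.
\end{equation}
Write $(r)_k=r(r-1)\cdots(r-k+1)$, with $(r)_0=1$. Induction on $r$ gives
$$
z(r)\le\sum_{k\ge0}K^k(r)_k\,2^{-\binom k2}\;.
$$
Indeed, this holds for $r=0$, and since ${\mathbb E}\,(a)_k=(r-1)_k\,2^{-k}$, substituting the bound for $z(a)$ in (\ref{e:z}) turns its $k$th term into the $(k+1)$th term of the bound for $z(r)$.
Finally, take $r=n$. At most $n+1$ terms are nonzero, and the $k$th is at most $2^{2k\log n-\binom k2}$. Maximizing this exponent over real $k$, we get for large $n$ that
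\[
z(n)\le(n+1)\,2^{(2\log n+1/2)^2/2}=2^{(2+o(1))\log^2n}\le e^{2\log^2n}\;. \qedhere
\]
\end{proof}

By (\ref{e:count}), Lemmas \ref{l:greedy} and \ref{l:random} give the two parts of Theorem \ref{t:3}. It remains to check the numerical inequality in its statement, which serves only for comparison with (\ref{e:old}).
We have $1/(4\ln2)>0.36$, and the minimum of $x(\ln x-C)$ over $x>0$ is $-e^{C-1}$. Hence
$$
\frac{n\log n}{4}-\frac{13n}{8}-\frac{n\ln n}{5}\;\ge\;0.16\,n(\ln n-10.2)\;\ge\;-0.16\,e^{9.2}\;>\;-1600\;,
$$
and Theorem \ref{t:3} follows. \qed

\end{document}
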